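\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\Var}{Var}
\renewcommand\theenumi{\roman{enumi}}

\title{Non-pavable projections from path trees}
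\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weaver's form $\KS_r$ of the Kadison--Singer problem holds for tight frames with a sufficiently large frame bound $\eta$, by the theorem of Marcus, Spielman and Srivastava. Counting dimensions shows that $\eta\geq r/(r-1)$ is necessary, and every larger $\eta$ has been conjectured to suffice. We disprove this for all $r\geq 2$. In particular $\KS_2$ fails for $\eta=9/4$, projections with constant diagonal $4/9$ cannot be uniformly $2$-paved, and there is a unit norm tight frame with bound $9/5$ which is not a union of two Riesz sequences. The frames are explicit, and the vectors witnessing the failure are computed recursively on a path tree. The same construction gives tight frames with bound larger than $r$ which cannot be split uniformly into $r$ frames.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

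A finite family $(\uu_i)_{i\in I}$ of vectors spanning $\CC^d$ is called a \emph{frame}. For $S\subseteq I$ and $\yy\in\CC^d$ let
$$
Q_S(\yy)=\sum_{i\in S}|\langle \yy,\uu_i\rangle|^2 .
$$
The frame is \emph{$\eta$-tight} if $Q_I(\yy)=\eta\|\yy\|^2$ for all $\yy$. Given an integer $r\geq2$ and a real number $\eta>1$, we say that $\KS_r(\eta)$ holds if there is a constant $\theta>0$ with the following property. For every $\eta$-tight frame of vectors of norm at most one, in any dimension, there is a partition $I=S_1\sqcup\dots\sqcup S_r$ such that
$$
Q_{S_c}(\yy)\leq(\eta-\theta)\|\yy\|^2\qquad\text{for all }\yy\text{ and }c=1,\dots,r.
$$
By scaling, $\KS_r(\eta)$ implies $\KS_r(\eta')$ for all $\eta'>\eta$. We write $\eta_r$ for the infimum of all $\eta$ such that $\KS_r(\eta)$ holds. Weaver \cite{We} showed that the Kadison--Singer problem has a positive solution if and only if some $\eta_r$ is finite.

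\begin{example}\label{ex:count}
Take $N$ unit vectors forming an $N/d$-tight frame in $\CC^d$, where $1<N/d<r/(r-1)$. Any partition into $r$ parts has a part $S$ with $|S|\geq N/r>N-d$. The vectors outside $S$ do not span, so $Q_S(\yy)=Q_I(\yy)$ for some $\yy\neq0$. Hence $\eta_r\geq r/(r-1)$.
\end{example}

\noindent
The same question can be phrased for matrices. Given an $\eta$-tight frame, let $P$ be the orthogonal projection of $\CC^I$ onto the space of all vectors $(\langle\yy,\uu_i\rangle)_{i\in I}$, and let $P_S$ be its principal submatrix indexed by $S$. Then
\begin{equation}\label{eq:dictionary}
P_{ii}=\frac{\|\uu_i\|^2}{\eta}\qquad\text{and}\qquad \|P_S\|=\max_{\yy\neq0}\frac{Q_S(\yy)}{Q_I(\yy)},
\end{equation}
and every non-zero projection arises in this way. Thus $\KS_r(\eta)$ says that projections with diagonal entries at most $1/\eta$ have \emph{$r$-pavings} $P_{S_1},\dots,P_{S_r}$ whose norms are uniformly less than one.

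\begin{theorem}[Marcus--Spielman--Srivastava \cite{MSS}]\label{thm:mss}
Every projection $P$ with diagonal entries at most $\alpha$ has an $r$-paving with $\|P_{S_c}\|\leq(1/\sqrt r+\sqrt\alpha)^2$ for all $c$. In particular $\eta_r<\infty$ for all $r\geq2$.
\end{theorem}

\begin{remark}\label{rem:horn}
Beyond the range of Example \ref{ex:count} there is no obstruction coming from linear dependence. Suppose $P_{ii}\leq1-1/r$ for all $i$. The columns of $\mathrm{Id}-P$ indexed by a set $J$ have rank at least $\operatorname{tr}(\mathrm{Id}-P)_J\geq|J|/r$. By the Rado--Horn theorem \cite{Ho} they can therefore be partitioned into $r$ linearly independent sets, which means that $\|P_{S_c}\|<1$ for all $c$. Only the uniformity of this inequality is in question.
\end{remark}

\noindent
This suggests that the counting bound is the true threshold.

\begin{conjecture}\label{conj:threshold}
$\KS_r(\eta)$ holds for all $\eta>r/(r-1)$.
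\end{conjecture}

\noindent
The case $r=2$ is the problem, left open in \cite{BCMS}, of whether $\KS_2(\eta)$ holds for all $\eta>2$. A stronger conjecture appears in the work of Ravichandran and Leake \cite{RL}, see also \cite{LR}. They prove that $P$ has an $r$-paving whose norms are at most the largest zero of
$$
\chi_r[P](t)=\sum_{S_1\sqcup\dots\sqcup S_r=I}\ \prod_{c=1}^r\det(t\,\mathrm{Id}-P_{S_c}).
$$
The conjectured upper bound for this zero, when all $P_{ii}\leq\alpha<1-1/r$, is
\begin{equation}\label{eq:free}
\frac1r\left(\sqrt{1-\alpha}+\sqrt{(r-1)\alpha}\right)^2 .
\end{equation}
This number is less than one by the Cauchy--Schwarz inequality, so the bound would imply Conjecture \ref{conj:threshold}. Earlier results include the following.
\begin{itemize}
\item $\KS_2(\eta)$ holds for $\eta>4$, by Bownik, Casazza, Marcus and Speegle \cite{BCMS}.
\item Theorem \ref{thm:mss} has been sharpened for $r>2$ in \cite{Br,RL}. For a polynomial time version with larger constants see \cite{EJ}.
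\item $\KS_2(2)$ is false, by Casazza, Edidin, Kalra and Paulsen \cite{CEKP}.
\item $\KS_r(r/(r-1))$ is false for every $r$, by explicit examples of Casazza, Fickus, Mixon and Tremain \cite{CFMT}.
\item A general inequality for stable polynomials, which would have given the conjectured paving bounds, was refuted by Leake and Ryder \cite{LR}.
\end{itemize}
To our knowledge no failure of $\KS_r(\eta)$ with $\eta>r/(r-1)$ was previously known.

We show that Conjecture \ref{conj:threshold} is false for every $r\geq2$. Section \ref{sec:trees} introduces a family of networks and solves a system of linear equations on their path trees (Proposition \ref{prop:core}). In Section \ref{sec:paving} we turn the networks into frames and prove that $\KS_r(\eta)$ fails for
$$
\eta=\frac{2r^2+r-1}{2r^2-r-2}>\frac r{r-1},
$$
which is $9/4$ when $r=2$ (Theorem \ref{thm:main}). Section \ref{sec:riesz} deduces the corresponding statements for Riesz sequences and for projections with constant diagonal (Theorem \ref{thm:riesz}). Section \ref{sec:frames} treats partitions of a frame into $r$ frames (Theorem \ref{thm:frames}).

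The method shares the idea of a tree recursion with Amini's work on multivariate matching polynomials \cite{Am}. There a weighted graph is unfolded into Godsil's path tree \cite{Go}, where the linear algebra reduces to a recursion along the branches, and any vertex may serve as the root. We use path trees to produce vectors in an approximate kernel, and we choose the root after the partition has been revealed. To make this choice effective the networks are glued as in Zykov's construction of triangle-free graphs with large chromatic number \cite{Zy}. We also sum over roots of unity on each edge in order to cancel off-diagonal terms, in the spirit of the random edge weightings in \cite[Section 4]{Am}. Weighted Fourier matrices were already used for non-pavability in \cite{CFMT}.

The following notation is used throughout.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$ and $\ZZ_p=\ZZ/p\ZZ$. Parts of a partition may be empty.
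\item $(\delta_s)_{s\in S}$ is the standard basis of $\CC^S$. Inner products are linear in the first argument.
\item $\EE F$ and $\Var F$ are the mean and variance of a function $F$ on a finite set, with respect to the uniform distribution.
\end{itemize}

\section{Path trees of Zykov networks}\label{sec:trees}

\noindent
A \emph{network} $G$ consists of finite sets $V(G)$ and $E(G)$ of vertices and edges, where each edge $e$ has a \emph{tail} $t(e)\in V(G)$ and a \emph{head vector} $\hh_e\in\CC^{V(G)}$. The vertices in the support of $\hh_e$ are the \emph{heads} of $e$. We call $e$ \emph{open} if $\hh_e=0$.

\begin{definition}\label{def:network}
Fix positive integers $n$ and $D$. We define networks $G_0,G_1,\dots$, where $G_j$ has a distinguished set $V_j$ of \emph{top vertices} and its set of open edges is denoted by $E_j$.

The network $G_0$ has one vertex, which is a top vertex and is the tail of $n$ open edges. To obtain $G_{j+1}$, take $D$ disjoint copies of $G_j$ and add the new set of top vertices
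$$
V_{j+1}=\left(E_j\times\{\pm1\}\right)^D .
$$
Write $(e_i(w),s_i(w))$ for the $i$th coordinate of $w\in V_{j+1}$. For each $i\in[D]$ and $e\in E_j$, give the edge $e$ in the $i$th copy of $G_j$ the head vector
\begin{equation}\label{eq:head}
\left(\frac{|E_j|}{|V_{j+1}|}\right)^{1/2}\sum_{\substack{w\in V_{j+1}\\ e_i(w)=e}}s_i(w)\,\delta_w .
\end{equation}
Finally make each vertex of $V_{j+1}$ the tail of $n$ new open edges. These form $E_{j+1}$.
\end{definition}

\begin{example}
Let $n=1$ and $D=2$. Then $G_1$ has four top vertices and two other vertices. The edges leaving the latter two have head vectors $\frac12(1,1,-1,-1)$ and $\frac12(1,-1,1,-1)$ in $\CC^{V_1}$.
\end{example}

\noindent
For the rest of the section let $G=G_L$, where $L\geq1$. Every vertex of $G$ is the tail of exactly $n$ edges, and $|E_j|=n|V_j|$. The set $V(G)$ is the disjoint union of $D^{L-j}$ copies of $V_j$ for $0\leq j\leq L$. We call these copies \emph{blocks}. The heads of an edge all lie in one block, which does not contain its tail.

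\begin{lemma}\label{lem:orth}
The head vectors of the non-open edges of $G$ are orthonormal.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:head} has $|V_{j+1}|/|E_j|$ terms, so the vectors have norm one. Head vectors in different blocks have disjoint supports. So do two head vectors in the same block which come from the same index $i$. Suppose they come from indices $i\neq i'$. Changing the sign $s_i(w)$ is a permutation of the block which negates the first vector and fixes the second. Hence they are orthogonal.
\end{proof}

\noindent
A \emph{path} in $G$ is a sequence $v_0,e_0,v_1,\dots,e_{j-1},v_j$ in which $v_k$ is the tail of $e_k$ and $v_{k+1}$ is a head of $e_k$ for each $k<j$. The paths starting at a vertex $u$, ordered by extension, form the \emph{path tree} $T(G,u)$.

We take $u$ to be a \emph{source}, that is, the vertex of a copy of $G_0$. To specify a source one chooses a copy $i_{L-1}\in[D]$ of $G_{L-1}$ in $G_L$, then a copy $i_{L-2}$ of $G_{L-2}$ inside it, and so on down to $i_0$. Once a copy of $G_j$ has been chosen, we identify its top vertices with $V_j$ and the edges leaving them with $E_j$. Each $w\in V_{j+1}$ is then a head of exactly one edge in $E_j$, namely $e_{i_j}(w)$. Consequently, sending a path to its last vertex is a bijection
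$$
T(G,u)\longrightarrow V_0\sqcup V_1\sqcup\dots\sqcup V_L .
$$
All the $D^L$ path trees have the same set $V_L$ of leaves. The next lemma exploits this overlap.

\begin{lemma}\label{lem:root}
Let $\lambda:E(G)\to[r]$ be any labelling. There are a source $u$ and a label $c$ such that the proportion $\pi$ of vertices in $V_L$ whose path from $u$ uses only the label $c$ satisfies
$$
\pi\leq r^{-L}+L\sqrt{r/D}.
$$
\end{lemma}

\begin{proof}
We choose $i_{L-1},\dots,i_0$ in this order, and along the way we define functions $F_j^c:V_j\to[0,1]$ for $c\in[r]$. Start with $F_L^c\equiv1$.

Suppose that the copy of $G_{j+1}$ and the functions $F_{j+1}^c$ have been determined. For $i\in[D]$ and $e\in E_j$ let $H_i^c(e)$ be the mean of $F_{j+1}^c$ over $\{w\in V_{j+1}:e_i(w)=e\}$. When $w$ is uniform in $V_{j+1}$, the coordinates $e_1(w),\dots,e_D(w)$ are independent and uniform in $E_j$. Hence the spaces of mean zero functions of $e_i(w)$, for $i\in[D]$, are mutually orthogonal. The projection of $F_{j+1}^c$ onto the $i$th space is $H_i^c(e_i(w))-\EE F_{j+1}^c$. By Bessel's inequality (cf.\ \cite{ES}),
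$$
\sum_{i=1}^D\Var H_i^c\leq\Var F_{j+1}^c\leq1 .
$$
Summing over $c$, we find an index $i_j$ such that $\Var H_{i_j}^c\leq r/D$ for all $c\in[r]$. This determines the copy of $G_j$, and with it the labels on $E_j$. Define
\begin{equation}\label{eq:recursion}
F_j^c(v)=\frac1n\sum_{\substack{e\in E_j\\ t(e)=v,\ \lambda(e)=c}}H_{i_j}^c(e),\qquad v\in V_j .
\end{equation}

Let $f_j^c$ be the proportion of edges in $E_j$ with label $c$. Since $\EE H_{i_j}^c=\EE F_{j+1}^c$, we have
$$
\EE F_j^c=\frac1{|E_j|}\sum_{\substack{e\in E_j\\ \lambda(e)=c}}H_{i_j}^c(e)
\leq f_j^c\,\EE F_{j+1}^c+\EE\left|H_{i_j}^c-\EE H_{i_j}^c\right|
\leq f_j^c\,\EE F_{j+1}^c+\sqrt{r/D}.
$$
The source $u$ obtained at the end therefore satisfies
$$
F_0^c(u)\leq\prod_{j=0}^{L-1}f_j^c+L\sqrt{r/D}\qquad\text{for all }c\in[r].
$$
For each $j$ we have $\sum_cf_j^c=1$, and so $\prod_cf_j^c\leq r^{-r}$. It follows that $\prod_jf_j^c\leq r^{-L}$ for some $c$.

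It remains to identify $F_0^c(u)$. Every vertex is the tail of $n$ edges, and all edges in $E_j$ have equally many heads. By \eqref{eq:recursion} and downward induction on $j$, the number $F_j^c(v)$ is thus the proportion of paths from $v$ to $V_L$ which use only the label $c$. In particular $F_0^c(u)=\pi$.
\end{proof}

\begin{remark}
A single tree would not be enough. If $D=1$ and $r$ divides $n$, we may distribute the labels evenly over the edges at the source and let every other edge inherit the label of its predecessor. Then $\pi=1/r$ for every $c$, however large $L$ is.
\end{remark}

\noindent
Given $\mu>0$, we associate to a vector $\xx\in\CC^{V(G)}$ and an edge $e$ the two numbers
\begin{equation}\label{eq:ab}
a_e=\frac{\xx(t(e))}{\sqrt n},\qquad b_e=\sqrt\mu\,\langle\xx,\hh_e\rangle .
\end{equation}

\begin{proposition}\label{prop:core}
Let $r\geq2$ and $\varepsilon>0$. There are positive integers $n,D,L$ and a real number $\mu>0$ with
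\begin{equation}\label{eq:budget}
\frac1n+\frac\mu{1+\mu}\leq\frac1{r+1}
\end{equation}
such that $G=G_L$ has the following property. For every labelling $\lambda:E(G)\to[r]$ and all complex numbers $(\zeta_e)_{e\in E(G)}$ of modulus one, there are a label $c$, a block $B$ and a non-zero vector $\xx\in\CC^{V(G)}$ such that
\begin{enumerate}
\item $b_e=\zeta_ea_e$ whenever $\lambda(e)=c$ and $t(e)\notin B$,
\item $\displaystyle\sum_{e:\,t(e)\in B}\left(|a_e|^2+|b_e|^2\right)\leq\varepsilon\|\xx\|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $L\geq1$ with $\varepsilon(1+\varepsilon)^L\geq4$, and put
$$
\mu=\frac{2^{-1/L}}r,\qquad D=L^2r^{2L+1}.
$$
Since $\mu<1/r$ we have $\mu/(1+\mu)<1/(r+1)$, so \eqref{eq:budget} holds for a sufficiently large $n$.

Given $\lambda$, let $u$ and $c$ be as in Lemma \ref{lem:root}. By the choice of $D$ we have $\pi\leq2r^{-L}$. Define vectors $\xx_j$, supported on the levels $V_j$ of $T(G,u)$, by
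\begin{equation}\label{eq:transfer}
\xx_0=\delta_u,\qquad
\xx_{j+1}=\frac1{\sqrt{n\mu}}\sum_{\substack{e\in E_j\\ \lambda(e)=c}}\zeta_e\,\xx_j(t(e))\,\hh_e\qquad(0\leq j<L).
\end{equation}
The head vectors in this sum have disjoint supports. By \eqref{eq:head}, passing along an edge with label $c$ multiplies the squared modulus of an entry by
$$
\frac{1}{n\mu}\cdot\frac{|E_j|}{|V_{j+1}|}=\frac1\mu\cdot\frac{|V_j|}{|V_{j+1}|}.
$$
Hence $|\xx_j(w)|^2=\mu^{-j}/|V_j|$ if the path from $u$ to $w\in V_j$ uses only the label $c$, and $\xx_j(w)=0$ otherwise. Writing $m_j=\|\xx_j\|^2$, we get
$$
m_0=1,\qquad m_L=\mu^{-L}\pi\leq4 .
$$

Let $M_j=m_0+\dots+m_j$. Suppose that $m_j>\varepsilon M_j$ for all $j\in[L]$. Then $M_j\geq(1+\varepsilon)M_{j-1}$ for all $j\in[L]$, and so $m_L>\varepsilon(1+\varepsilon)^L\geq4$, a contradiction. We may therefore fix $J\in[L]$ with $m_J\leq\varepsilon M_J$. Put
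$$
\xx=\xx_0+\dots+\xx_J,\qquad B=V_J,
$$
so that $\|\xx\|^2=M_J$.

No source is a head of an edge. Thus Lemma \ref{lem:orth} and \eqref{eq:transfer} show that $b_e=\zeta_ea_e$ for the edges with label $c$ in $E_0\cup\dots\cup E_{J-1}$, and that $b_e=0$ for all other edges of $G$. An edge outside $E_0\cup\dots\cup E_J$ has its tail outside the support of $\xx$, so $a_e=b_e=0$ for such an edge. This proves (i). The edges with tail in $B$ are those of $E_J$. They have $b_e=0$ and $\sum_{e\in E_J}|a_e|^2=m_J$, which proves (ii).
\end{proof}

\section{Tight frames without uniform pavings}\label{sec:paving}

\noindent
Fix $r\geq2$ and $\varepsilon>0$, and let $n$, $\mu$ and $G$ be as in Proposition \ref{prop:core}. We replace each edge of $G$ by $p$ vectors, using some additional coordinates which belong to that edge alone.

\begin{definition}\label{def:frame}
Let $p\geq3$, let $\omega$ be a primitive $p$th root of unity and let $R\subseteq\ZZ_p\setminus\{1,-1\}$. The family $U(G,p,R)$ in $\CC^{V(G)}\oplus\CC^{E(G)\times R}$ is indexed by $I=E(G)\times\ZZ_p$ and consists of the vectors
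$$
\uu_{e,k}=\frac1{\sqrt p}\left(\frac{\omega^k}{\sqrt n}\,\delta_{t(e)}+\omega^{-k}\sqrt\mu\,\hh_e+\sum_{l\in R}\omega^{kl}\delta_{(e,l)}\right).
$$
\end{definition}

\noindent
For $\yy=\xx\oplus\zz$, with $a_e$ and $b_e$ as in \eqref{eq:ab}, we have
\begin{equation}\label{eq:coeff}
\langle\yy,\uu_{e,k}\rangle=\frac1{\sqrt p}\left(\omega^{-k}a_e+\omega^kb_e+\sum_{l\in R}\omega^{-kl}z_{e,l}\right).
\end{equation}
Write $\zz_e=(z_{e,l})_{l\in R}$. By orthogonality of characters,
\begin{equation}\label{eq:parseval}
\sum_{k\in\ZZ_p}|\langle\yy,\uu_{e,k}\rangle|^2=|a_e|^2+|b_e|^2+\|\zz_e\|^2 .
\end{equation}

\begin{lemma}\label{lem:tight}
The family $U(G,p,R)$ satisfies $Q_I(\yy)\geq\|\yy\|^2$ for all $\yy$. Moreover, an invertible linear map takes it to an $\eta$-tight frame of vectors of norm at most one, where
$$
\frac1\eta=\frac1p\left(|R|+\frac1{r+1}\right).
$$
\end{lemma}

\begin{proof}
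Let $\Pi$ be the orthogonal projection onto the span of the head vectors. Sum \eqref{eq:parseval} over all edges. By Lemma \ref{lem:orth}, and since each vertex is the tail of $n$ edges,
$$
Q_I(\yy)=\langle A\yy,\yy\rangle,\qquad\text{where }A=\mathrm{Id}+\mu\Pi .
$$
This gives the first assertion, and shows that the vectors $\sqrt\eta\,A^{-1/2}\uu_{e,k}$ form an $\eta$-tight frame.

The operator $A$ preserves the coordinate space of each block and is the identity on $\CC^{E(G)\times R}$. The three terms of $\uu_{e,k}$ lie in three different such spaces. Moreover $A\succeq\mathrm{Id}$ and $A\hh_e=(1+\mu)\hh_e$. Therefore
$$
\langle A^{-1}\uu_{e,k},\uu_{e,k}\rangle\leq\frac1p\left(\frac1n+\frac\mu{1+\mu}+|R|\right)\leq\frac1\eta
$$
by \eqref{eq:budget}, as required.
\end{proof}

\begin{remark}\label{rem:invariance}
Applying an invertible linear map to a frame amounts to a change of the variable $\yy$. It does not affect the set of values taken by $Q_S/Q_I$. We may thus estimate these ratios for $U(G,p,R)$ itself.
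\end{remark}

\noindent
In the remainder of this section we take
$$
p=2r-1,\qquad R=\ZZ_p\setminus\{1,-1\}.
$$
Call $\gamma\in\CC^{\ZZ_p}$ a \emph{lift} of $(a,b)\in\CC^2$ if, for $a_e=a$, $b_e=b$ and some choice of $\zz_e$, the right hand side of \eqref{eq:coeff} equals $\gamma_k$ for all $k$.

\begin{lemma}\label{lem:lift}
Let $K\subseteq\ZZ_p$.
\begin{enumerate}
\item If $|K|\geq3$, then $(0,0)$ has a non-zero lift supported on $K$.
\item If $|K|=2$, then every $(a,b)$ has a lift supported on $K$.
\item If $K=\{k\}$ and $b=\omega^{-2k}a$, then $(a,b)$ has a lift supported on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $\zz_e$ account for all but two Fourier coefficients of $\gamma$. By Fourier inversion, $\gamma$ is a lift of $(a,b)$ if and only if
$$
\frac1{\sqrt p}\sum_{k\in\ZZ_p}\gamma_k\,(\omega^k,\omega^{-k})=(a,b).
$$
This gives (iii) at once, and (i) holds because three vectors in $\CC^2$ are linearly dependent. For $k\neq k'$ the determinant of $(\omega^k,\omega^{-k})$ and $(\omega^{k'},\omega^{-k'})$ is $\omega^{k-k'}-\omega^{k'-k}$. It is non-zero since $p$ is odd, and (ii) follows.
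\end{proof}

\noindent
Define
$$
\alpha_r=\frac1{2r-1}\left(2r-3+\frac1{r+1}\right)=\frac{2r^2-r-2}{2r^2+r-1}.
$$
Then
\begin{equation}\label{eq:bessel}
\frac1{1-\alpha_r}=r-\frac1{2r+1},
\end{equation}
so that $\alpha_r<1-1/r$. The first two values are $\alpha_2=4/9$ and $\alpha_3=13/20$.

\begin{theorem}\label{thm:main}
Let $r\geq2$ and $\varepsilon>0$. There is a $1/\alpha_r$-tight frame of vectors of norm at most one such that every partition $I=S_1\sqcup\dots\sqcup S_r$ satisfies
$$
Q_{S_c}(\yy)\geq(1-\varepsilon)Q_I(\yy)
$$
for some $c\in[r]$ and some $\yy\neq0$. Hence $\KS_r(\eta)$ fails for all $\eta\leq1/\alpha_r$, and Conjecture \ref{conj:threshold} is false for every $r\geq2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tight} and Remark \ref{rem:invariance} it suffices to consider a partition of $U(G,p,R)$, and to find $c$ and $\yy\neq0$ with $Q_{I\setminus S_c}(\yy)\leq\varepsilon Q_I(\yy)$. Put
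$$
K_e^c=\{k\in\ZZ_p:(e,k)\in S_c\}.
$$

Suppose first that $|K_e^c|\geq3$ for some $e$ and $c$. Take $\xx=0$ and $\zz_{e'}=0$ for $e'\neq e$, and choose $\zz_e$ by Lemma \ref{lem:lift}(i). Then $\yy=\xx\oplus\zz$ is non-zero and $Q_{I\setminus S_c}(\yy)=0$.

We may now assume that $|K_e^c|\leq2$ for all $e$ and $c$. For each edge $e$ the $r$ numbers $|K_e^c|$ add up to $2r-1$. Hence exactly one of them equals one, and the others equal two. Define $\lambda(e)$, $k_e$ and $\zeta_e$ by
$$
K_e^{\lambda(e)}=\{k_e\},\qquad\zeta_e=\omega^{-2k_e}.
$$
Let $c$, $B$ and $\xx$ be given by Proposition \ref{prop:core}.

If $t(e)\notin B$, then $(a_e,b_e)$ has a lift supported on $K_e^c$. For $\lambda(e)\neq c$ this is Lemma \ref{lem:lift}(ii). For $\lambda(e)=c$ it follows from Proposition \ref{prop:core}(i) and Lemma \ref{lem:lift}(iii). Choose $\zz_e$ to realize this lift, so that $e$ contributes nothing to $Q_{I\setminus S_c}$. If $t(e)\in B$, put $\zz_e=0$. By \eqref{eq:parseval}, Proposition \ref{prop:core}(ii) and Lemma \ref{lem:tight}, the non-zero vector $\yy=\xx\oplus\zz$ satisfies
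\[
Q_{I\setminus S_c}(\yy)\leq\sum_{e:\,t(e)\in B}\left(|a_e|^2+|b_e|^2\right)\leq\varepsilon\|\xx\|^2\leq\varepsilon Q_I(\yy).\qedhere
\]
\end{proof}

\begin{remark}
Let $P$ be the projection associated to this frame. By \eqref{eq:dictionary} its diagonal entries are at most $\alpha_r$, and each of its $r$-pavings contains a block of norm at least $1-\varepsilon$. By the theorem of Ravichandran and Leake recalled in Section \ref{sec:intro}, the polynomial $\chi_r[P]$ has a zero which is at least $1-\varepsilon$. So for each $\alpha\in[\alpha_r,1-1/r)$ the bound \eqref{eq:free} fails, both for the zeros of $\chi_r[P]$ and for the pavings themselves.
\end{remark}

\section{Riesz sequences and projections with constant diagonal}\label{sec:riesz}

\noindent
The \emph{lower Riesz bound} of a family $(\ff_i)$ in a Hilbert space is the infimum of $\|\sum_i\beta_i\ff_i\|^2$ over all finitely supported $\beta$ with $\sum_i|\beta_i|^2=1$. A subfamily of a tight frame is a \emph{Riesz sequence} if its lower Riesz bound is positive. The Feichtinger conjecture, now a consequence of Theorem \ref{thm:mss}, implies that every tight frame of unit vectors is a finite union of Riesz sequences. Two of them suffice if the frame bound is less than $4/3$, see \cite{BCMS}, while $r$ of them need not suffice if the bound equals $r$, see \cite{CFMT}. We show that $r$ Riesz sequences may be too few even when the bound is less than $r$. To make all norms equal we use the following result.

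\begin{theorem}[Fillmore \cite{Fi}]\label{thm:fillmore}
A positive semidefinite matrix is a sum of rank one orthogonal projections if and only if its trace is an integer which is at least its rank.
\end{theorem}

\begin{theorem}\label{thm:riesz}
Let $r\geq2$ and $\varepsilon>0$, and let $\alpha\in[\alpha_r,1)$ be rational.
\begin{enumerate}
\item There is a finite $1/(1-\alpha)$-tight frame of unit vectors such that every partition into $r$ parts has a part with lower Riesz bound at most $\varepsilon$.
\item There is a projection with all diagonal entries equal to $\alpha$ such that every $r$-paving has a block of norm at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
We pass to the complementary projection, as in \cite{CEKP,BCMS}. Put $\kappa=1/(1-\alpha)>1$, and choose $\varepsilon'\in(0,1)$ with $\kappa\varepsilon'/(1-\varepsilon')\leq\varepsilon$. Let $P$ be the projection associated to the frame of Theorem \ref{thm:main} for $\varepsilon'$. For $i\in I$ define
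$$
\nu_i=\|(\mathrm{Id}-P)\delta_i\|,\qquad\ff_i=\nu_i^{-1}(\mathrm{Id}-P)\delta_i .
$$
Since $\nu_i^2=1-P_{ii}\geq1/\kappa$, these unit vectors satisfy $\sum_i\ff_i\ff_i^*\preceq\kappa\,\mathrm{Id}$.

Consider a partition of $I$ into $r$ parts. By Theorem \ref{thm:main} there are a part $S$ and a unit vector $\gamma$ in the range of $P$ such that $\sum_{i\notin S}|\gamma_i|^2\leq\varepsilon'$. As $(\mathrm{Id}-P)\gamma=0$, we get
$$
\Bigl\|\sum_{i\in S}\gamma_i\nu_i\ff_i\Bigr\|^2=\Bigl\|(\mathrm{Id}-P)\sum_{i\notin S}\gamma_i\delta_i\Bigr\|^2\leq\varepsilon',
\qquad\sum_{i\in S}|\gamma_i\nu_i|^2\geq\frac{1-\varepsilon'}\kappa .
$$
Hence $(\ff_i)_{i\in S}$ has lower Riesz bound at most $\varepsilon$.

Now embed $\CC^I$ isometrically in $\CC^d$, where $d$ is chosen so that $\kappa d$ is an integer and $\kappa d-|I|\geq d$. The matrix $\kappa\,\mathrm{Id}-\sum_i\ff_i\ff_i^*$ is positive semidefinite and has trace $\kappa d-|I|$. By Theorem \ref{thm:fillmore} we may add unit vectors to $(\ff_i)_{i\in I}$ so as to obtain a $\kappa$-tight frame in $\CC^d$. Adding vectors to a family cannot increase its lower Riesz bound, so (i) follows.

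Let $\Gamma$ be the Gram matrix of the frame in (i). Then $\mathrm{Id}-\Gamma/\kappa$ is a projection with constant diagonal $\alpha$. If the part $S$ has lower Riesz bound at most $\varepsilon$, then $\Gamma_S$ has an eigenvalue which is at most $\varepsilon$. Thus $\|(\mathrm{Id}-\Gamma/\kappa)_S\|\geq1-\varepsilon$, which proves (ii).
\end{proof}

\begin{corollary}\label{cor:feichtinger}
For each $r\geq2$ there is a tight frame of unit vectors in $\ell^2$, with frame bound $r-1/(2r+1)$, which is not a union of $r$ Riesz sequences.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:riesz}(i) with $\alpha=\alpha_r$ and $\varepsilon=1/m$ for $m=1,2,\dots$, and place the resulting frames in mutually orthogonal spaces. Their union is a tight frame for the direct sum, with the stated bound by \eqref{eq:bessel}. In any partition into $r$ parts, some part has lower Riesz bound at most $1/m$ for infinitely many $m$.
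\end{proof}

\section{Partitions into frames}\label{sec:frames}

\noindent
For $r=2$ an upper bound on one part of a tight frame is the same as a lower bound on the other. For $r>2$ the two requirements differ, and one may ask instead for a partition in which all the ratios $Q_{S_c}/Q_I$ are uniformly bounded below. Each part must then contain a basis, so for unit vectors the counting threshold is $\eta=r$. A different choice of $p$ and $R$ in Definition \ref{def:frame} shows that this is not the true threshold either.

\begin{theorem}\label{thm:frames}
Let $r\geq2$, $\varepsilon>0$ and $\eta=r+1/(r+2)$. There is an $\eta$-tight frame of vectors of norm at most one such that every partition $I=S_1\sqcup\dots\sqcup S_r$ satisfies
$$
Q_{S_c}(\yy)\leq\varepsilon Q_I(\yy)
$$
for some $c\in[r]$ and some $\yy\neq0$.
\end{theorem}

\begin{proof}
Take $p=r+1$ and $R=\{0\}$. The frame bound in Lemma \ref{lem:tight} is then $(r+1)^2/(r+2)=\eta$. By Remark \ref{rem:invariance} we may work with $U(G,p,R)$, for which \eqref{eq:coeff} reads
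\begin{equation}\label{eq:coeff2}
\langle\yy,\uu_{e,k}\rangle=\frac1{\sqrt p}\left(\omega^{-k}a_e+\omega^kb_e+z_{e,0}\right).
\end{equation}
Define $K_e^c$ as in the proof of Theorem \ref{thm:main}. If some $K_e^c$ is empty, then $Q_{S_c}(\delta_{(e,0)})=0$ and we are done.

Otherwise, for each edge $e$ exactly one of the sets $K_e^c$ has two elements, and the others have one. Define $\lambda(e)$ and $\zeta_e$ by
$$
K_e^{\lambda(e)}=\{k_e,k_e'\},\qquad\zeta_e=\omega^{-k_e-k_e'}.
$$
Let $c$, $B$ and $\xx$ be given by Proposition \ref{prop:core}.

We claim that if $t(e)\notin B$, then $\omega^{-k}a_e+\omega^kb_e$ takes the same value for all $k\in K_e^c$. This is trivial when $\lambda(e)\neq c$. When $\lambda(e)=c$ we have $b_e=\zeta_ea_e$, and both values equal $(\omega^{-k_e}+\omega^{-k_e'})a_e$. We may therefore choose $z_{e,0}$ so that \eqref{eq:coeff2} vanishes for all $k\in K_e^c$. Put $z_{e,0}=0$ when $t(e)\in B$. By \eqref{eq:parseval}, Proposition \ref{prop:core}(ii) and Lemma \ref{lem:tight}, the vector $\yy=\xx\oplus\zz$ satisfies
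\[
Q_{S_c}(\yy)\leq\sum_{e:\,t(e)\in B}\left(|a_e|^2+|b_e|^2\right)\leq\varepsilon\|\xx\|^2\leq\varepsilon Q_I(\yy).\qedhere
\]
\end{proof}

\section*{Final remarks}

Theorem \ref{thm:main} settles Conjecture \ref{conj:threshold}, but it does not determine $\eta_r$. Together with \cite{BCMS} it gives
$$
9/4\leq\eta_2\leq4 .
$$
Proposition \ref{prop:core} does not depend on how an edge is realized by vectors. For $r=2$ we used three vectors and one additional coordinate per edge, which accounts for the value $4/9=\frac13(1+\frac13)$. A more economical realization would improve the lower bound without any change to Section \ref{sec:trees}.

Our frames are complex, as in the formulation of \cite{We,MSS}, and the proof makes use of this. Each of the $p$ possible choices of $k_e$ imposes a different relation $b_e=\zeta_ea_e$, and all of them have $|\zeta_e|=1$. Over the real numbers there are only two such relations, whereas we need $p\geq3$. We do not know whether Conjecture \ref{conj:threshold} also fails when it is restricted to real frames.

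\end{document}
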